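\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}[1]{\mathcal{C}\!\mathit{at}_{(\infty,#1)}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\bD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\gmin}{\gamma_{\min}}
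\newcommand{\gmax}{\gamma_{\max}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[A finite presentation for $(\infty,n)$-categories]{A finite presentation for $(\infty,n)$-categories with the Gray tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $0\le n\le\infty$, the $\infty$-category of $(\infty,n)$-categories with the Gray tensor product is finitely presented as a presentably monoidal $\infty$-category. A monoidal left adjoint out of it is determined by its value on the arrow $[1]$, with its endpoints and projection, and the possible values are characterized by finitely many axioms with no coherence conditions. We deduce that an action of $(\infty,n)$-categories on a presentable $\infty$-category is a property of its cylinder functor.
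\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Stasheff \cite{Stasheff} showed that a homotopy associative multiplication falls short of a monoid structure by an infinite sequence of coherences. The standard models of higher categories all contain a sequence of this kind. The $n$-complicial sets, for which Ozornova and Rovelli \cite{OR} constructed a model structure building on work of Verity \cite{Verity} and Riehl, lift against four infinite families of maps. Rezk's $\Theta_n$-spaces \cite{RezkTheta} satisfy a Segal condition for each object of $\Theta_n$.

Loubaton \cite{LouComp} proved that these models are equivalent, as conjectured in \cite{OR}; for $n=\infty$ see also \cite{ORW}. They therefore present a single $\infty$-category $\Cat n$, and one can ask how much information is needed to specify it. The axioms of Barwick and Schommer-Pries \cite{BSP} take the gaunt $n$-categories as input. The presentations by Campion \cite{CampionCubes} and by Gepner and Heine \cite{GH} take as input all cubes, or all orientals, and all functors between them.

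In the strict world there is a more economical answer. Al-Agl, Brown and Steiner \cite{AABS} identified strict $\omega$-categories with cubical sets equipped with compositions and connections, and their operations all arise from a handful of maps by forming Gray tensor products with the arrow $[1]$. The Gray tensor product is now available for $(\infty,n)$-categories \cite{Verity,CampionGray,LouCat}. One would expect a weak version of the cubical description to require associators, pentagonators and so on without end.

The aim of this paper is to show that it does not. A \emph{cylinder} in a monoidal $\infty$-category is an object $I$ with a map to the unit $\one$ and two sections of this map. We call it a \emph{Gray interval} if, roughly speaking:
\begin{itemize}
\item identities are unique, and invertible arrows are identities;
\item there exists a composition that is unital and associative up to homotopy;
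\item there exist two connections that cancel each other up to homotopy.
\end{itemize}
The homotopies are only required to exist. One further condition, \emph{$n$-triviality}, is imposed when $n$ is finite. The precise list is Definition \ref{def:gray}.

\begin{thmA}
Let $0\le n\le\infty$ and let $\cV$ be a presentably monoidal $\infty$-category. Evaluation at $[1]$ identifies the space of monoidal left adjoints $\Cat n\to\cV$ with the union of those components of the space of cylinders in $\cV$ that consist of $n$-trivial Gray intervals. Each of these components is contractible.
\end{thmA}

In particular, even the composition is not additional structure. The classification appears as Theorem \ref{thm:A}, and leads to the finiteness result announced in the title, which appears as Theorem \ref{thm:B}.

\begin{thmB}
For $0\le n\le\infty$, the presentably monoidal $\infty$-category $\Cat n$ is finitely presented. It is obtained from spaces by adjoining one object and finitely many morphisms and homotopies, and by inverting at most three morphisms.
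\end{thmB}

Cylinder functors with compositions and connections are a classical basis for abstract directed homotopy theory \cite{Grandis}. Applying Theorem A to endofunctors, we find that a few axioms of this kind already determine all the higher cells and their coherences. This appears as Theorem \ref{thm:C}.

\begin{thmC}
Let $0\le n\le\infty$. A colimit-preserving cylinder functor on a presentable $\infty$-category extends to an action of $\Cat n$ if and only if it is an $n$-trivial Gray interval, and the extension is then unique. A left adjoint that commutes with such cylinder functors is $\Cat n$-linear in a unique way.
\end{thmC}

The coherences disappear because of an argument of Eckmann--Hilton type. An operation on arrows also acts on the rows of a square, and applying it to a connection forces all of its higher automorphisms to vanish. That interchange can produce coherence is familiar from the work of Schlank and Yanovski on operads \cite{SY}. In our case it shows that every iterated composite lies in a contractible component of its mapping space, which reduces the coherence questions to strict double categories. There we use the theory of connections and companions from \cite{Spencer,BM,GP,Shulman}.

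The passage from a coherent interval to a functor on $\Cat\infty$ borrows two ideas. One is the recursion on suspensions used by Loubaton \cite{LouComp}; compare the fixed point description of Goldthorpe \cite{Goldthorpe}. The other is that companions convert squares into globes, which underlies the theorems of Loubaton and Ruit on the squares functor \cite{LouEff,LR}. We do not rely on those theorems.

\subsection*{The cases $n=1$ and $n=\infty$}
For $n=1$ the Gray tensor product is the cartesian product. Theorem B then gives a finite presentation of the monoidal $\infty$-category of $(\infty,1)$-categories, and Theorem C says that a presentable $(\infty,2)$-category is determined by its underlying $\infty$-category and the cylinder functor $[1]\times-$. For $n=\infty$ we always mean the inductive theory, which is the one modelled by saturated complicial sets \cite{ORW}. In all cases, finiteness is relative to the ambient theory of presentably monoidal $\infty$-categories. We make no claim about presentations that ignore the tensor product.

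\section{The coherence of Gray intervals}

In this section we define Gray intervals, and show that each of them extends uniquely to a homotopy coherent cocategory.

\subsection{Cylinders and Gray intervals}

\begin{notn}
An \emph{algebra} is a presentable $\infty$-category with a monoidal structure that preserves colimits in each variable. An \emph{algebra map} is a monoidal left adjoint, and a \emph{module} is a presentable left module whose action preserves colimits in each variable. An algebra is \emph{semicartesian} if its unit $\one$ is terminal. We write $h\cN$ for the homotopy category of $\cN$.

A map $A\to B$ is an \emph{epimorphism} if $B\amalg_AB\to B$ is an equivalence or, equivalently, if $\Map(B,Y)\to\Map(A,Y)$ is an inclusion of components for all $Y$. Epimorphisms are preserved by pushouts and by left adjoints.
\end{notn}

\begin{rmk}\label{rmk:slice}
For an algebra $\cV$, the slice $\cV_{/\one}$ is a semicartesian algebra, and the natural algebra map $\cV_{/\one}\to\cV$ is an equivalence when $\cV$ is semicartesian. By the dual of \cite[Proposition 5.2.7.4]{HTT}, this construction is right adjoint to the inclusion of semicartesian algebras into all algebras.
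\end{rmk}

A \emph{cylinder} in $\cV$ is an object $I$ of $\cV_{/\one}$ with two points $0,1\colon\one\to I$. All conditions on cylinders are understood in $\cV_{/\one}$. For the rest of this section we therefore assume that $\cV$ is semicartesian, so that a cylinder is just a bipointed object.

\begin{notn}
Let $I$ be a bipointed object of $\cV$.
\begin{itemize}
\item We write $I_k=I\vee\dots\vee I$ for $k$ copies of $I$ glued end to end, with vertices $v_0,\dots,v_k$ and edges $e_1,\dots,e_k$. In particular $I_0=\one$.
\item An \emph{arrow} is a map out of $I$, and a \emph{square} is a map $x$ out of $I\otimes I$. Its \emph{top}, \emph{bottom}, \emph{left} and \emph{right} edges are $x(0,-)$, $x(1,-)$, $x(-,0)$ and $x(-,1)$. The two projections are $\pr_1,\pr_2\colon I\otimes I\to I$.
\item For $A$ in a module, a map out of $I\otimes A$ is \emph{degenerate} if it factors through the projection $I\otimes A\to A$.
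\item We write $\Sigma X$ for the pushout of $X\otimes I\leftarrow X\amalg X\to\one\amalg\one$.
\end{itemize}
\end{notn}

\begin{defn}\label{def:gray}
A bipointed object $I$ is a \emph{Gray interval} if there exist maps $\gmin,\gmax,c,\lambda,\rho$ such that the following hold.
\begin{enumerate}
\item \emph{Identities.} The map $I\to\one$ is an epimorphism.
\item \emph{Connections.} Up to homotopy, the square $\gmin\colon I\otimes I\to I$ has bottom and right edges $\id_I$, and its other edges are constant at $0$. The square $\gmax\colon I\otimes I\to I$ has top and left edges $\id_I$, and its other edges are constant at $1$.
\item \emph{Composition.} The map $c\colon I\to I_2$ is a map of bipointed objects. Its composites with the two collapse maps $I_2\to I$ are homotopic to $\id_I$, and $(c\vee I)c\simeq(I\vee c)c$.
\item \emph{Cancellation.} The maps $\lambda\colon I_2\otimes I\to I$ and $\rho\colon I\otimes I_2\to I$ both restrict, up to homotopy, to $\gmin$ on the first square and to $\gmax$ on the second. They satisfy
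\[\lambda(c\otimes I)\simeq\pr_1\qquad\text{and}\qquad\rho(I\otimes c)\simeq\pr_2.\]
\item \emph{Saturation.} The pushout of $I_3\leftarrow I\amalg I\to\one\amalg\one$ along the arrows $(e_1,e_2)c$ and $(e_2,e_3)c$ is terminal.
\end{enumerate}
A choice of the five maps and of the homotopies in (2)--(4) is a \emph{system of witnesses}. For finite $n$, a Gray interval is \emph{$n$-trivial} if $\Sigma^nI\to\Sigma^n\one$ is an equivalence. Every Gray interval is \emph{$\infty$-trivial}.
\end{defn}

\begin{rmk}
No compatibility between the homotopies is required. Condition (5) is the analogue of the lowest saturation extension $\Delta[3]_{eq}\to\Delta[3]^\sharp$ of \cite{OR}, and $n$-triviality is the analogue of the lowest triviality extension. Algebra maps preserve $n$-trivial Gray intervals.
\end{rmk}

\subsection{The coherent interval}

\begin{defn}
A \emph{coherent interval} in a presentable $\infty$-category is a cosimplicial object $X^\bullet$ such that $X^0$ is terminal and the Segal maps $X^1\amalg_{X^0}\dots\amalg_{X^0}X^1\to X^k$ are equivalences. Its underlying bipointed object is $X^1$. It is \emph{complete} if each Segal space $\Map(X^\bullet,Y)$ is complete in the sense of \cite{RezkCSS}.
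\end{defn}

\begin{thm}\label{thm:coherence}
Let $I$ be a Gray interval in $\cV$.
\begin{enumerate}
\item It underlies a complete coherent interval $I^\bullet$.
\item Let $\cN$ be a $\cV$-module with terminal object $Z$. The space of coherent intervals in $\cN$ with underlying bipointed object $I\otimes Z$ is contractible.
\item The bipointed object $I$, and hence also $I^\bullet$, has a contractible space of automorphisms.
\end{enumerate}
\end{thm}

We prove (1) in this subsection, and (2) and (3) in the next one. We fix a system of witnesses throughout.

\begin{defn}
A map $A\to Y$ is \emph{rigid} if its component in $\Map(A,Y)$ is contractible. A functor to $\cN$ or to $h\cN$ is \emph{rigid} if it takes every morphism to a rigid map.
\end{defn}

\begin{rmk}\label{rmk:glue}
Suppose that maps $x_1\colon A_1\to Y$ and $x_2\colon A_2\to Y$ have homotopic and rigid restrictions to $A_0$. They then glue to a map out of $A_1\amalg_{A_0}A_2$ that is unique up to homotopy, and its component is the product of the components of $x_1$ and $x_2$. Moreover, a map out of a colimit is rigid if its restriction to each term of the diagram is rigid.
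\end{rmk}

The theorem rests on the following proposition.

\begin{prop}\label{prop:rigid}
The objects $I_k$ extend to a functor $\Delta\to h\cV$, written $u\mapsto I_u$, whose inner coface $I\to I_2$ is $c$. If $g\colon Z\to Z'$ is a rigid map in a $\cV$-module, then $I_u\otimes g$ is rigid for every morphism $u$ of $\Delta$.
\end{prop}

Its proof uses two lemmas.

\begin{lem}\label{lem:degenerate}
The degenerate maps form a union of components of $\Map(I\otimes A,Y)$, which either end identifies with $\Map(A,Y)$. If $S$ is a connected space and $H\colon S\to\Map(I\otimes A,Y)$ takes one degenerate value, then the two ends $S\to\Map(A,Y)$ of $H$ are homotopic.
\end{lem}

\begin{proof}
By Condition (1), the projection $I\otimes A\to A$ is an epimorphism. It is a common retraction of the two ends, and $H$ factors through $\Map(A,Y)$.
\end{proof}

\begin{lem}\label{lem:collapse}
For $k\ge1$, let $i\colon I_{k-1}\to I_k$ include the first $k-1$ edges and let $p\colon I_k\to I_{k-1}$ collapse the last edge.
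\begin{enumerate}
\item There is a map $h\colon I\otimes I_k\to I_k$ with $h(0,-)\simeq ip$ and $h(1,-)\simeq\id$, which is degenerate on $I\otimes I_{k-1}$ and homotopic to $e_k\gmin$ on the last square.
\item If a map $x\colon A\to I_{k-1}\otimes Z'$ in a module is rigid, then so is $(i\otimes Z')x$. The same holds for the inclusion of the last $k-1$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the degenerate map on $i$ and the square $e_k\gmin$ end at $i$ and at $e_k$. On the common vertex, both are degenerate arrows ending at $v_{k-1}$, and the space of such arrows is contractible by Lemma \ref{lem:degenerate}. They therefore glue to a map $h$ ending at the identity. The other end of $h$ is $i$ on $I_{k-1}$ and is degenerate on the last edge, so it factors through the epimorphism $p$ as $ip$.

For (2), let $S$ be the component of $(i\otimes Z')x$. The family $\varphi\mapsto(h\otimes Z')(I\otimes\varphi)$ on $S$ has a degenerate value. By Lemma \ref{lem:degenerate}, the inclusion of $S$ is homotopic to $\varphi\mapsto(ip\otimes Z')\varphi$. This map factors through the contractible component of $x$, so $S$ is contractible. For the other inclusion, we collapse the first edge by means of $\gmax$.
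\end{proof}

We can now prove the proposition.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Repeated use of Lemma \ref{lem:collapse}(2) shows that every vertex $v_i\otimes g\colon Z\to I_k\otimes Z'$ is rigid. In particular this holds for the vertices of $I_k$, since $\id_\one$ is rigid.

By Remark \ref{rmk:glue}, a homotopy class of maps $I_k\to I_l$ that sends vertices to vertices is the same as a composable sequence of homotopy classes of arrows. Composition of such arrows by means of $c$ is well defined on homotopy classes, and it is unital and associative by Condition (3). For $u\colon[k]\to[l]$, we let $I_u$ send $e_i$ to the composite of the edges from $v_{u(i-1)}$ to $v_{u(i)}$. This defines the functor. We write $c_l\colon I\to I_l$ for the composite of all the edges.

By Remark \ref{rmk:glue} and Lemma \ref{lem:collapse}(2), it remains to show that $c_l\otimes g$ is rigid. For $l=0$ this follows from Lemma \ref{lem:degenerate}. Let $l\ge1$, assume the claim for $l-1$, and let $h,i,p$ be as in Lemma \ref{lem:collapse} for $I_l$.

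\emph{A degenerate square.}
We glue the degenerate square on $ic_{l-1}$ to the map $e_l\rho$, along the degenerate arrow on $v_{l-1}$, which is rigid. This gives a row of three squares
\[m\colon I\otimes I_3\to I_l.\]
By uniqueness of gluing, its first two squares form $h(I\otimes(c_{l-1}\vee I))$. Hence the row
\[r:=m(I\otimes(c\vee I))\colon I\otimes I_2\to I_l\]
consists of the squares $h(I\otimes c_l)$ and $e_l\gmax$. On the other hand, both squares of the row $m(I\otimes(I\vee c))$ are degenerate by Condition (4), so that this row is degenerate. By associativity, the square $r(I\otimes c)$ is degenerate.

\emph{A family of squares.}
Let $Y=I_l\otimes Z'$, and let $S\subset\Map(I\otimes Z,Y)$ be the component of $c_l\otimes g$. For $\varphi\in S$, put
\[x_\varphi:=(h\otimes Z')(I\otimes\varphi)\colon I\otimes I\otimes Z\to Y.\]
The right edge of $x_\varphi$ depends only on the endpoint $\varphi(1)$, which lies in the contractible component of $v_l\otimes g$. The family of right edges is therefore homotopic to a constant family. Using the gluing homotopy of $r$, we can attach the fixed square $e_l\gmax\otimes g$ to the right of each $x_\varphi$. We obtain a family
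\[S\to\Map(I\otimes I_2\otimes Z,Y),\qquad\varphi\mapsto r_\varphi,\]
whose value at $c_l\otimes g$ is $r\otimes g$. The family $z_\varphi:=r_\varphi(I\otimes c\otimes Z)$ then has a degenerate value. By Lemma \ref{lem:degenerate}, its top and bottom edges are homotopic as maps $S\to\Map(I\otimes Z,Y)$.

\emph{The two edges.}
The bottom of $r_\varphi$ consists of $\varphi$ and a degenerate arrow, so it factors through the epimorphism $I_2\otimes Z\to I\otimes Z$ that collapses the second edge. By unitality, $\varphi\mapsto z_\varphi(1,-)$ is homotopic to the inclusion of $S$.

The top of $r_\varphi$ consists of $(ip\otimes Z')\varphi$ and the fixed arrow $e_l\otimes g$, glued along a rigid vertex. The arrow $(p\otimes Z')\varphi$ lies in the component of $c_{l-1}\otimes g$, which is contractible by induction. By Remark \ref{rmk:glue}, the map $\varphi\mapsto z_\varphi(0,-)$ is nullhomotopic. Hence $S$ is contractible.
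\end{proof}

Rigidity turns diagrams in the homotopy category into coherent diagrams.

\begin{lem}\label{lem:lift}
Let $\sK$ be an ordinary category. The fiber of
\[\Fun(\sK,\cN)^\simeq\to\Fun(\sK,h\cN)^\simeq\]
over a rigid functor is contractible.
\end{lem}

\begin{proof}
The fiber is the space of sections of $\sK\times_{h\cN}\cN\to\sK$. This functor is essentially surjective, and it is fully faithful by rigidity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coherence}(1)]
By Proposition \ref{prop:rigid} and Lemma \ref{lem:lift}, the functor $u\mapsto I_u$ lifts to a cosimplicial object $I^\bullet$, which is a coherent interval by construction. Condition (5) says that each Segal space $\Map(I^\bullet,Y)$ is local with respect to the map to the point from $\Delta[3]$ with its edges $[02]$ and $[13]$ collapsed. This is one of the standard forms of completeness \cite{RezkCSS}.
\end{proof}

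\subsection{The uniqueness of composition}

Let $\cN$ be a module with terminal object $Z$, and let $X^\bullet$ be a coherent interval in $\cN$ with an equivalence of bipointed objects $X^1\simeq I\otimes Z$. For $Y$ in $\cN$ we consider the double Segal space
\[D(X,Y)_{p,q}:=\Map(I^p\otimes X^q,Y).\]
Its squares are composed vertically using $c$, and horizontally using the inner coface $c'$ of $X^\bullet$. Construction \ref{const:frame} extracts a strict double category from it, once we choose categories $\sA$ and $\sB$ of vertical and horizontal arrows. We refer to Appendix \ref{app:double} for this and for companions. Our use of vertical cancellation to deduce horizontal cancellation follows Shulman \cite{Shulman}.

\begin{lem}\label{lem:companion}
The strict double categories extracted from $D(X,Y)$ have the following properties.
\begin{enumerate}
\item An invertible globular square is represented by a degenerate map. In particular, its top and bottom edges are homotopic.
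\item Let $Y=I\otimes Z$ and $\sA=\sB=[1]$, with both generators sent to $\id_Y$. Then $\eta:=\gmin\otimes Z$ and $\varepsilon:=\gmax\otimes Z$ form a companion pair.
\end{enumerate}
\end{lem}

\begin{proof}
An invertible globular square is an equivalence in the Segal space $\Map(I^\bullet\otimes X^1,Y)$, which is complete because $I^\bullet$ is. This proves (1).

In (2), all edges and vertices are rigid by Proposition \ref{prop:rigid}. Hence $\eta$ and $\varepsilon$ determine squares of the strict double category, squares are equal as soon as they are homotopic, and gluing along an edge is unique. If $X^\bullet=I^\bullet\otimes Z$, the two companion identities are therefore Condition (4).

For general $X^\bullet$, the sets of squares, the identities and the vertical composition only involve $X^0$ and $X^1$. They are thus the same as in the case just treated, and the vertical companion identity holds. Let $x$ be the horizontal composite of $\eta$ and $\varepsilon$ formed with $c'$, and consider the grid
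\[\begin{pmatrix}\eta&\varepsilon\\ \varepsilon&1\end{pmatrix},\]
where $1$ is the identity square on the target object. Composing the rows first gives the vertical composite of $x$ and $\varepsilon$. Composing the columns first gives $\varepsilon$. The resulting equation involves only vertical composition, so we can read it in the double category for $I^\bullet\otimes Z$. There, Fact (D3) of Appendix \ref{app:double} shows that $x$ is an identity.
\end{proof}

We can now finish the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:coherence}(2) and (3)]
For (2), take $X^\bullet$ as above and let $Y=I_2\otimes Z\simeq X^2$. Let $\sA=[2]$, mapped in by the identity of $Y$. Let $\sB$ be free on arrows $a\colon0\to1$, $b\colon1\to2$ and $d\colon0\to2$, which are sent to $e_1\otimes Z$, $e_2\otimes Z$ and $c\otimes Z$. Pushing Lemma \ref{lem:companion}(2) forward along these three maps shows that $a$, $b$ and $d$ are companions of the vertical arrows $[01]$, $[12]$ and $[02]$.

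By Fact (D1), the composite $ba$ is a companion of $[02]$ as well. By Fact (D2), it is related to $d$ by an invertible globular square. Since $ba$ is sent to $c'$, Lemma \ref{lem:companion}(1) gives $c'\simeq c\otimes Z$.

Each structure map of a coherent interval sends edges to iterated composites of edges. As the vertices are rigid, the equivalence $X^1\simeq I\otimes Z$ therefore extends uniquely to an isomorphism $X^\bullet\cong I^\bullet\otimes Z$ of functors $\Delta\to h\cN$. These functors are rigid by Proposition \ref{prop:rigid}, and so is the diagram $Z\rightrightarrows I\otimes Z$. By Lemma \ref{lem:lift}, the space in (2) can be computed in $h\cN$, where we have just seen that it is contractible.

For (3), since $\id_I$ and the endpoints are rigid, it is enough to show that every automorphism $\tau$ of the bipointed object $I$ is homotopic to the identity. We apply Lemma \ref{lem:companion}(2) to $X^\bullet=I^\bullet$, identifying $X^1$ with $I$ once by $\id_I$ and once by $\tau$. Let $\sA=[1]$, and let $\sB$ be free on two parallel arrows sent to $\id_I$ and $\tau$. Both are companions of the vertical arrow $\id_I$, so they are homotopic by Fact (D2) and Lemma \ref{lem:companion}(1). The statement about $I^\bullet$ follows from (2).
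\end{proof}

\section{The presentation for $(\infty,n)$-categories}

In this section we construct a functor out of $\Cat\infty$ from any Gray interval, and use it to prove the three main theorems.

\subsection{Suspensions and the Gray tensor product}

Let $\Theta=\bigcup_n\Theta_n$ be Joyal's cell category, and write $[\theta,k]$ for its object $[k](\theta,\dots,\theta)$. The following facts are all that we use about $(\infty,n)$-categories.

\begin{enumerate}
\item[(F1)] The $\infty$-category $\Cat0$ is the $\infty$-category $\cS$ of spaces. The functor $(\theta,[k])\mapsto[\theta,k]$ exhibits $\Cat{n+1}$ as a localization of presheaves on $\Theta_n\times\Delta$. A presheaf $X$ is local if each $X(-,k)$ is an $(\infty,n)$-category, $X(-,0)$ is constant, each $X(\theta,-)$ is a Segal space, and $X([0],-)$ is complete \cite{BR}. By definition, $\Cat\infty$ is the colimit of the $\Cat n$ among presentable $\infty$-categories, and $\Theta$ is dense in it. The subcategory $\Cat n$ is the localization of $\Cat\infty$ at the projections from the $(m+1)$-cell to the $m$-cell for $m\ge n$.

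\item[(F2)] The Gray tensor product makes $\Cat\infty$ a semicartesian algebra. It agrees with the strict Gray tensor product on finite strong Steiner complexes, which include the objects of $\Theta$. The localization onto $\Cat n$ is monoidal, and this defines the algebra $\Cat n$ \cite{CampionGray,LouCat}.

\item[(F3)] For $\theta\in\Theta$, the strict projection $\theta\otimes[1]\to[\theta,1]$ induces an equivalence $\Sigma\theta\simeq[\theta,1]$ \cite{CampionCubes,LouCat}. This fixes our orientation of $\otimes$. The square $[1]\otimes[1]$ is obtained from its boundary by freely attaching a $2$-cell, which goes from the path along the top and right edges to the path along the left and bottom edges \cite{HORR}.
\end{enumerate}

The object $[1]$ is a Gray interval in $\Cat\infty$, with coherent interval $[\bullet]$. Indeed, Conditions (1) and (5) follow from completeness, and the others concern functors with values in posets.

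\begin{notn}
Let $I$ be a Gray interval in a semicartesian algebra $\cV$. For $X$ in $\cV$ we put
\[[X,k]:=\colim\Big(X\otimes I^k\longleftarrow\coprod_{a\in[k]}X\longrightarrow\coprod_{a\in[k]}\one\Big).\]
This is natural in $X$ and $[k]$. We have $[X,0]=\one$, $[X,1]=\Sigma X$ and $[\one,k]=I^k$.
\end{notn}

For $\theta\in\Theta$, the two meanings of $[\theta,k]$ agree naturally. The strict projections $\theta\otimes[k]\to[k](\theta,\dots,\theta)$ are natural in both variables, and they induce equivalences by (F3) and the Segal condition.

\subsection{The realization functor}

We fix a Gray interval $I$ in a semicartesian algebra $\cV$.

\begin{prop}\label{prop:F}
There is a left adjoint $F\colon\Cat\infty\to\cV$ with $F[0]\simeq\one$, and with an equivalence $F[X,k]\simeq[FX,k]$ that is natural in $X$ and $[k]$. Its construction commutes with algebra maps, and it yields the identity for the Gray interval $[1]$ in $\Cat\infty$.
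\end{prop}

\begin{proof}
Let $\Phi\colon\Cat n\to\cV$ be a left adjoint with $\Phi[0]\simeq\one$. We extend $(\theta,[k])\mapsto[\Phi\theta,k]$ by colimits to presheaves on $\Theta_n\times\Delta$, and check that the extension descends along the localization in (F1).

For a presheaf $A$ on $\Theta_n$, its value on the external product $A\boxtimes\Delta[k]$ is the pushout of
\[\Phi A\otimes I^k\longleftarrow\coprod_{a\in[k]}\Phi A\longrightarrow\coprod_{a\in[k]}|A|\cdot\one,\]
where $|A|$ is the colimit of $A$. This depends only on the image of $A$ in $\Cat n$, which accounts for the first condition of (F1). The other three hold because $[\Phi\theta,0]=\one$ and because $I^\bullet$ is a complete coherent interval. We obtain a left adjoint $\Phi^+\colon\Cat{n+1}\to\cV$, and the operation $\Phi\mapsto\Phi^+$ commutes with restriction to smaller $n$.

Let $F_0\colon\cS\to\cV$ send the point to $\one$, and put $F_{n+1}=F_n^+$. The restriction of $F_1$ to $\cS$ is $F_0$. Applying $(-)^+$ repeatedly to this equivalence identifies the restriction of $F_{n+1}$ with $F_n$. The $F_n$ thus assemble to a left adjoint $F$, with $F[\theta,k]\simeq[F\theta,k]$ naturally in $\theta\in\Theta$ and $[k]$.

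Both sides of the desired equivalence preserve colimits in $X$, as functors to cosimplicial objects under $[\varnothing,\bullet]$. The equivalence therefore extends from $\Theta$ to all $X$. The last two claims follow from the construction, by induction on $n$.
\end{proof}

Taking $X=[0]$ gives $F[\bullet]\simeq I^\bullet$. We now show that $F$ commutes with tensoring by these objects.

\begin{prop}\label{prop:alpha}
There is an equivalence $F(X\otimes[j])\simeq FX\otimes I^j$ that is natural in $X\in\Cat\infty$ and $[j]\in\Delta$, and is the identity for $j=0$.
\end{prop}

The proof reduces to the following two-dimensional case, which is established in Appendix \ref{app:grids}.

\begin{lem}\label{lem:beta}
There is an equivalence $I^k\otimes I^j\simeq F([k]\otimes[j])$ that is natural in $[k]$ and $[j]$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:alpha}]
For $X$ in $\cV$, extend $([l],[m])\mapsto[X\otimes I^l,m]$ by colimits to a functor $K\mapsto X\odot K$ on bisimplicial spaces. Write $K_0=\colim_lK_{l,0}$. Comparing the two sides on representables gives a natural equivalence
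\begin{equation}\label{eq:odot}
X\odot K\simeq\colim\big(X\otimes(\one\odot K)\longleftarrow K_0\cdot X\longrightarrow K_0\cdot\one\big).
\end{equation}

Let $K^{k,j}$ be the bisimplicial nerve of the $2$-category $[k]\otimes[j]$, given by $K^{k,j}_{l,m}=\Map([[l],m],[k]\otimes[j])$. Then $K^{k,j}_0$ is the set of vertices of the grid. By (F1), Proposition \ref{prop:F} and Lemma \ref{lem:beta},
\[\one\odot K^{k,j}\simeq F([k]\otimes[j])\simeq I^k\otimes I^j.\]
By \eqref{eq:odot}, the object $X\odot K^{k,j}$ is therefore $X\otimes I^k\otimes I^j$ with the copy of $X$ over each vertex collapsed to $\one$. Collapsing in addition each $X\otimes\{a\}\otimes I^j$ to $I^j$ gives
\begin{equation}\label{eq:formula}
[X,k]\otimes I^j\simeq\colim\Big(X\odot K^{k,j}\longleftarrow\coprod_{a\in[k]}X\odot K^{0,j}\longrightarrow\coprod_{a\in[k]}\one\odot K^{0,j}\Big),
\end{equation}
naturally in $X$, $[k]$ and $[j]$. This formula holds for every Gray interval, and in particular in $\Cat\infty$.

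Let $\mathcal A_n$ be the space of equivalences as in the statement, for $X$ restricted to $\Cat n$, together with a homotopy to the identity for $j=0$. A point of $\mathcal A_n$ gives, for $X\in\Cat n$, natural equivalences
\[F[X\otimes[l],m]\simeq[F(X\otimes[l]),m]\simeq[FX\otimes I^l,m],\]
and hence $F(X\odot K)\simeq FX\odot K$. Using \eqref{eq:formula} in $\Cat\infty$ and in $\cV$, we obtain natural equivalences
\[F([X,k]\otimes[j])\simeq[FX,k]\otimes I^j\simeq F[X,k]\otimes I^j.\]
By (F1), these extend from the objects $[\theta,k]$ to all of $\Cat{n+1}$.

For $j=0$, the nerve $K^{k,0}$ is represented by $([0],[k])$. Moreover, Lemma \ref{lem:beta} restricts to the canonical equivalence $I^k\simeq F[k]$, since $I^\bullet$ has no automorphisms. The new equivalence for $j=0$ is thus the composite of $F[X,k]\simeq[FX,k]$ with its inverse. We have constructed maps $\mathcal A_n\to\mathcal A_{n+1}$, and they commute with restriction because they are given by the same formula for all $n$.

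The space $\mathcal A_0$ is contractible by Theorem \ref{thm:coherence}(3). Let $\alpha_n\in\mathcal A_n$ be the successive images of a point $\alpha_0$. Then $\alpha_1$ restricts to $\alpha_0$, and by induction $\alpha_{n+1}$ restricts to $\alpha_n$. This gives the required point of $\lim_n\mathcal A_n$.
\end{proof}

\subsection{The classification of monoidal functors}

\begin{thm}\label{thm:A}
For $0\le n\le\infty$ and any algebra $\cV$, evaluation at $[1]$ is an equivalence from the space of algebra maps $\Cat n\to\cV$ to the space of $n$-trivial Gray intervals in $\cV$. This space is discrete.
\end{thm}

We need some preliminary constructions.

\begin{notn}
Let $\cT$ be the algebra that corepresents cosimplicial objects $X^\bullet$ with an equivalence $X^0\simeq\one$; it is a pushout of free algebras. Since $[0]$ is terminal in $\Delta$, such cosimplicial objects lift uniquely to the slice over $\one$. Hence $\cT$ is semicartesian by Remark \ref{rmk:slice}.

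Let $G_0\colon\cT\to\Cat\infty$ classify $[\bullet]$. The class of maps inverted by $G_0$ is strongly saturated and of small generation \cite[Proposition 5.5.4.16]{HTT}, and it is closed under tensoring on either side. The localization $\cB$ of $\cT$ at this class is therefore a semicartesian algebra, and $G_0$ induces a conservative algebra map $G\colon\cB\to\Cat\infty$.
\end{notn}

\begin{notn}\label{notn:End}
For a presentable $\infty$-category $\cM$, let $\End(\cM)$ be the algebra of colimit-preserving endofunctors. For a left adjoint $f\colon\cM\to\cN$, let
\[\End(f)=\End(\cM)\times_{\Fun^L(\cM,\cN)}\End(\cN)\]
be the endomorphism algebra of $f$ as an object of the arrow category. Its two projections are algebra maps, and they are jointly conservative. Given actions of an algebra on $\cM$ and $\cN$, a linear structure on $f$ is the same as a lift of these actions to $\End(f)$. For right actions, we reverse the order of composition.
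\end{notn}

\begin{lem}\label{lem:factor}
Let $I$ be a Gray interval in a semicartesian algebra $\cV$, and let $\Phi\colon\cT\to\cV$ classify $I^\bullet$. Then $\Phi\simeq FG_0$ as functors.
\end{lem}

\begin{proof}
Put $f=FG_0$, and let $\cT$ act on the right on itself and on $\cV$. By Proposition \ref{prop:alpha}, the universal cosimplicial object lifts from $\End(\cT)\times\End(\cV)$ to a cosimplicial object of $\End(f)$, compatibly with the identification of its zeroth term with the unit. By the universal property of $\cT$, the functor $f$ is right $\cT$-linear. Hence $f(t)\simeq f(\one)\otimes\Phi(t)\simeq\Phi(t)$, naturally in $t$.
\end{proof}

\begin{lem}\label{lem:Bgray}
The universal cosimplicial object $I^\bullet$ of $\cB$ is a coherent interval, and $I=I^1$ is a Gray interval.
\end{lem}

\begin{proof}
The Segal condition and Conditions (1) and (5) assert that certain maps are equivalences, and they hold because $G$ is conservative. Condition (3) follows from the cosimplicial identities. It remains to find the connections.

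Let $A$ be the pushout of $I^2\otimes(\one\amalg\one)$ and $I\otimes I$ along $I\otimes(\one\amalg\one)$, where $I\to I^2$ is the inner coface. Map $A$ to $I$ by $s^0$ on $I^2\otimes\{0\}$, by $s^1$ on $I^2\otimes\{1\}$, and by $\pr_1$ on $I\otimes I$. Let $P$ be the pushout of $I^2\otimes I\leftarrow A\to I$. It contains two squares $a$ and $b$, the structure arrow $f\colon I\to P$, and the middle row $u\colon I\to P$, which has the same endpoints as $f$. The square $a$ has right edge $f$ and bottom edge $u$, the square $b$ has left edge $f$ and top edge $u$, and their other edges are degenerate. Glue $a$ and $b$ along $f$, and let $z$ be their horizontal composite. Let $Q$ be the pushout of $z\colon I\otimes I\to P$ along $\pr_2$.

By (F2) and (F3), a map $GP\to Y$ consists of parallel arrows $f$ and $u$ in $Y$, of $2$-cells $a\colon f\Rightarrow u$ and $b\colon u\Rightarrow f$, and of a homotopy $ba\simeq\id_f$. The square $z$ corresponds to $ab$. By completeness, the map extends to $GQ$ precisely when $ab$ is invertible, that is, when $a$ is invertible. In that case $b$ and the homotopy form a contractible choice. By completeness again, both $Gf$ and $Gu$ are equivalences $[1]\to GQ$.

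Since $G$ is conservative, $f$ and $u$ are equivalences $I\to Q$. We identify $Q$ with $I$ by means of $f$, so that $u$ becomes an automorphism of $I$ that preserves the endpoints. The squares
\[\gmin:=a(I\otimes u^{-1})\qquad\text{and}\qquad\gmax:=b(I\otimes u^{-1})\]
then satisfy Condition (2). Glue them along any homotopies to obtain $\lambda$ and $\rho$.

The square $G(\rho(I\otimes c))$ takes values in the poset $[1]$, so inspecting its vertices shows that it is $\pr_2$. Now a map factors through an epimorphism if and only if the pushout of the epimorphism along that map is an equivalence, and this is detected by $G$. Hence $\rho(I\otimes c)$ factors through $\pr_2$. Its top edge is the composite of a degenerate arrow and $\id_I$, so $\rho(I\otimes c)\simeq\pr_2$. The same argument applies to $\lambda$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:A}]
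By Lemma \ref{lem:Bgray} and Theorem \ref{thm:coherence}(2), the localization $\cT\to\cB$ classifies the coherent interval of a Gray interval. Let $F_\cB$ be its realization functor. Proposition \ref{prop:F} gives $GF_\cB\simeq\id$. By Lemma \ref{lem:factor}, the functor $F_\cB G_0$ is the localization $\cT\to\cB$, so that $F_\cB G\simeq\id$. Thus $G$ is an equivalence, and $G_0$ is a monoidal localization.

By Remark \ref{rmk:slice}, we may assume that $\cV$ is semicartesian. The space of algebra maps $\Cat\infty\to\cV$ is now the union of those components of the space of algebra maps $\Phi\colon\cT\to\cV$ on which $\Phi$ inverts every map that $G_0$ inverts. Any such $\Phi$ classifies a coherent interval whose underlying object is a Gray interval. Conversely, if $\Phi$ classifies a coherent interval of this kind, then $\Phi\simeq FG_0$ by Theorem \ref{thm:coherence}(2) and Lemma \ref{lem:factor}, so $\Phi$ inverts these maps.

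By Theorem \ref{thm:coherence}(2), the space of these coherent intervals is equivalent to the space of Gray intervals. It is discrete by Theorem \ref{thm:coherence}(3). This proves the case $n=\infty$.

Let $n$ be finite. By (F1)--(F3), an algebra map out of $\Cat\infty$ factors through $\Cat n$ if and only if it inverts $\Sigma^m[1]\to\Sigma^m[0]$ for all $m\ge n$, and the factorization is then unique. Since algebra maps commute with $\Sigma$, the condition for $m=n$ implies the others, and it is $n$-triviality.
\end{proof}

\subsection{The finite presentation}

\begin{defn}
For a small $\infty$-category $K$, let $\cS\langle K\rangle$ be the algebra that corepresents functors out of $K$. An algebra is \emph{finitely presented} if it is obtained from $\cS$ by finitely many pushouts along maps $\cS\langle K\rangle\to\cS\langle K'\rangle$, where $K\to K'$ is a functor of finite $\infty$-categories and the attaching functor sends $K$ to compact objects.
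\end{defn}

Adjoining an object, a morphism or a homotopy, and inverting a morphism, are all pushouts of this kind. They can be formed among algebras in compactly generated $\infty$-categories and compact-object-preserving left adjoints, where the $\cS\langle K\rangle$ are compact. A finitely presented algebra is thus a compact object of that $\infty$-category.

\begin{thm}\label{thm:B}
For $0\le n\le\infty$, the algebra $\Cat n$ corepresents $n$-trivial Gray intervals equipped with a system of witnesses. In particular, it is finitely presented.
\end{thm}

The point is that adjoining the witnesses freely creates no unwanted data.

\begin{lem}\label{lem:witness}
The space of systems of witnesses for a Gray interval is contractible.
\end{lem}

\begin{proof}
We may work in $\cV_{/\one}$. Every system of witnesses yields a coherent interval, so $c$ is unique up to homotopy by Theorem \ref{thm:coherence}(2). It is rigid by Proposition \ref{prop:rigid}.

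By Lemma \ref{lem:companion}(2), two choices of $(\gmin,\gmax)$ give two companion pairs with the same edges. They differ by an invertible globular square, which is degenerate by Lemma \ref{lem:companion}(1). This square has rigid boundary, so it is an identity. Hence the connections are unique up to homotopy.

Next we show that they are rigid. By Lemma \ref{lem:beta} and (F3), the object $I\otimes I$ is obtained from its boundary by a pushout along $\Sigma(\one\amalg\one)\to\Sigma I$. As shown in Appendix \ref{app:grids}, restriction to $\Sigma I$ folds a square into a globular one. The fold of either connection is the identity square on $\id_I$, that is, the projection $\Sigma I\to\Sigma\one=I$. This projection is an epimorphism and $\id_I$ is rigid, so the fold is rigid. All edges and vertices involved are rigid too, so the connections are rigid by Remark \ref{rmk:glue}.

The maps $\lambda$ and $\rho$ are glued from the connections along the rigid arrow $\id_I$, so they are unique up to homotopy and rigid. Finally, each homotopy in Definition \ref{def:gray} connects two rigid maps in the same component, and so ranges over a contractible space.
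\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first claim follows from Theorem \ref{thm:A} and Lemma \ref{lem:witness}. A corepresenting algebra can be built from $\cS$ as follows. We adjoin an object $I$ over $\one$ and its two endpoints. We then adjoin, over $\one$, the five maps and the finitely many homotopies of Definition \ref{def:gray}. Finally, we invert the morphisms that express Conditions (1) and (5) and, if $n$ is finite, $n$-triviality. Every object that occurs is built from $I$ by tensor products and finite colimits, and so is compact.
\end{proof}

\subsection{Actions are determined by cylinders}

A \emph{cylinder functor} on a presentable $\infty$-category $\cM$ is a cylinder in $\End(\cM)$. An action of $\Cat n$ has the underlying cylinder functor $[1]\otimes-$.

\begin{thm}\label{thm:C}
Let $0\le n\le\infty$.
\begin{enumerate}
\item The space of actions of $\Cat n$ on $\cM$ with a given underlying cylinder functor is contractible if this cylinder is an $n$-trivial Gray interval, and is empty otherwise.
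\item Let $f\colon\cM\to\cN$ be a left adjoint between $\Cat n$-modules. The space of linear structures on $f$ is equivalent to the space of natural equivalences $f([1]\otimes-)\simeq[1]\otimes f(-)$ compatible with the endpoints and the projection.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{thm:A} for $\End(\cM)$.

For (2), let $I_\cM$ and $I_\cN$ be the two cylinder functors. An equivalence as in the statement is a lift of $(I_\cM,I_\cN)$ to a cylinder in $\End(f)$. By Notation \ref{notn:End} and Theorem \ref{thm:A}, it suffices to show that every such lift is an $n$-trivial Gray interval.

The slice $\Fun^L(\cM,\cN)_{/f}$ is a module over $\End(\cN)_{/\id}$ with terminal object $f$. It contains the coherent interval $fI_\cM^\bullet$, whose underlying bipointed object is identified with $I_\cN f$. By Theorem \ref{thm:coherence}(2), this identification extends to an equivalence $fI_\cM^\bullet\simeq I_\cN^\bullet f$.

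We obtain an algebra map $\cT\to\End(f)$ that extends the given cylinder. Its two projections factor through the localization $\cT\to\Cat n$. They are jointly conservative, so the map itself factors through $\Cat n$, and the cylinder is an $n$-trivial Gray interval.
\end{proof}

\appendix

\section{Technical tools on double categories}\label{app:double}

A \emph{double Segal space} is a bisimplicial space $D$ that satisfies the Segal condition in each variable. We call the first variable vertical.

\begin{const}\label{const:frame}
A \emph{frame} on $D$ consists of ordinary categories $\sA$ and $\sB$ with the same set of objects, together with maps $N\sA\to D_{\bullet,0}$ and $N\sB\to D_{0,\bullet}$ that agree on objects. If $\sA$ or $\sB$ is free on a graph, the Segal condition allows us to specify the map on the graph only.

Let $D'_{p,q}$ be the space of points of $D_{p,q}$ with lifts of their $q+1$ columns to $N\sA$ and of their $p+1$ rows to $N\sB$, agreeing on vertices. Formally, a frame is a presheaf on the full subcategory of $\Delta\times\Delta$ where $p=0$ or $q=0$, with a map to the restriction of $D$. Then $D'$ is the pullback of $D$ along the induced map of right Kan extensions.

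The bisimplicial space $D'$ is a double Segal space, and $D'_{\bullet,0}=N\sA$ and $D'_{0,\bullet}=N\sB$ are discrete. Since $\pi_0$ preserves fiber products over sets, $\pi_0D'$ is the nerve of a strict double category. Its squares are the homotopy classes, relative to the boundary, of squares of $D$ with edges in $\sA$ and $\sB$. The construction is functorial in $D$ and the frame.
\end{const}

If a boundary lies in a contractible component of the space of boundaries, then two squares with that boundary are equal in $\pi_0D'$ as soon as they are homotopic in $D_{1,1}$.

We now recall some facts on strict double categories. A square is \emph{globular} if its vertical edges are identities. The globular squares are the $2$-cells of the \emph{horizontal $2$-category}. A \emph{companion pair} for a vertical arrow $f$ and a horizontal arrow $f'$ consists of a square $\eta$ with right edge $f$ and bottom edge $f'$, and a square $\varepsilon$ with left edge $f$ and top edge $f'$. Their other edges are identities, and both the horizontal and the vertical composite of $\eta$ followed by $\varepsilon$ are required to be identities. For (D1) and (D2) see \cite{GP,Shulman}, and for (D4) see \cite{Spencer,BM}.

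\begin{enumerate}
\item[(D1)] Companion pairs for $(f,f')$ and $(g,g')$ compose to a companion pair for $(gf,g'f')$.
\item[(D2)] Two companion pairs for the same vertical arrow differ by pasting with an invertible globular square between their horizontal arrows.
\item[(D3)] If $x\colon f'\Rightarrow f'$ is globular and the vertical composite of $x$ and $\varepsilon$ is $\varepsilon$, then $x$ is an identity. To see this, paste $\eta$ to the left of both sides and use interchange.
\item[(D4)] Suppose that $\sA=\sB$. A \emph{connection structure} assigns to each arrow $f$ a companion pair $(\eta_f,\varepsilon_f)$ for $(f,f)$, compatibly with identities and with the composition in (D1). The \emph{fold} of a square with left edge $f$ and right edge $g$ is its horizontal composite with $\eta_f$ on the left and $\varepsilon_g$ on the right. Folding is an isomorphism from the double category to the double category $\Sq(C)$ of lax squares in its horizontal $2$-category $C$. It is natural for double functors that preserve the connection structure.
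\end{enumerate}

With our orientation, the $(p,q)$-simplices of the nerve of $\Sq(C)$ are the $2$-functors $[p]\otimes[q]\to C$.

\section{Technical results on grids}\label{app:grids}

The aim of this appendix is to prove Lemma \ref{lem:beta}. Let $I$ be a Gray interval in a semicartesian algebra $\cV$. Given $Y$ in $\cV$, a category $\sA$ and a map $N\sA\to\Map(I^\bullet,Y)$, let $\bD(Y,\sA)$ be the strict double category extracted from $\Map(I^\bullet\otimes I^\bullet,Y)$ with $\sB=\sA$.

\begin{lem}\label{lem:connections}
The double category $\bD(Y,\sA)$ has a connection structure that is natural in the pair $(Y,\sA)$.
\end{lem}

\begin{proof}
An arrow $f$ of $\sA$ defines a map of pairs $(I,[1])\to(Y,\sA)$. We let $(\eta_f,\varepsilon_f)$ be the image of the companion pair of Lemma \ref{lem:companion}(2). If $f$ is an identity, this map factors through $(\one,[0])$, whose double category has only one square.

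It suffices to check compatibility with composition in the universal case $\bD(I^2,[2])$. By (D2), the two companion pairs in question differ by an invertible globular square from $c$ to itself. This square is degenerate by Lemma \ref{lem:companion}(1), and its boundary is rigid by Proposition \ref{prop:rigid}. It is therefore an identity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
Let $C$ be a gaunt $2$-category with underlying category $C_1$. The functor $F$ gives a bisimplicial map
\[\Map([[l],m],C)\longrightarrow\Map([I^l,m],FC)\longrightarrow\Map(I^l\otimes I^m,FC).\]
For $l=0$, it provides the frame that defines $\bD(FC,C_1)$. The whole map is compatible with this frame, so it induces a $2$-functor from $C$ to the horizontal $2$-category of $\bD(FC,C_1)$ that is the identity on $C_1$. By Lemma \ref{lem:connections} and (D4), we get a double functor $\Sq(C)\to\bD(FC,C_1)$. On nerves, this gives maps
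\[\Map([p]\otimes[q],C)\longrightarrow\pi_0\Map(I^p\otimes I^q,FC)\]
that are natural in $C$, $[p]$ and $[q]$. The images of the identities form a natural transformation
\[b_{k,j}\colon I^k\otimes I^j\to F([k]\otimes[j])\]
of functors $\Delta\times\Delta\to h\cV$.

We claim that each $b_{k,j}$ is invertible. If $k=0$ or $j=0$, it is the canonical equivalence. Both sides satisfy the Segal condition in each variable, and the edges and vertices of $I^k\otimes I^j$ are rigid. It therefore suffices to treat $b_{1,1}$.

Let $\sA$ be the free category on the boundary of a square, so that $F\sA$ is the boundary of $I\otimes I$. The map $b_{1,1}$ is a map under $F\sA$. Fix $Y$ and a map $F\sA\to Y$. By (F3), its extensions to $F([1]\otimes[1])$, up to relative homotopy, are the globular squares of $\bD(Y,\sA)$ between the two boundary paths. Its extensions to $I\otimes I$ are the squares of $\bD(Y,\sA)$ with the given boundary. By naturality of the connection structure, precomposition with $b_{1,1}$ is the inverse of folding, and so is a bijection between these two sets.

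This holds for every boundary, so $b_{1,1}$ induces a bijection on homotopy classes of maps to every $Y$. It is an equivalence by the Yoneda lemma.

Finally, the maps $I_u\otimes I_w$ are rigid by two applications of Proposition \ref{prop:rigid}. The natural isomorphism $b$ is thus a rigid functor $\Delta\times\Delta\times[1]\to h\cV$. By Lemma \ref{lem:lift}, it lifts to $\cV$, and the two ends of the lift agree with the given functors.
\end{proof}

\end{document}
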